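\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\tu}{\tilde u}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Keller--Segel at critical mass: a short proof]{A short proof of the universal long-time behaviour of the 2D Keller--Segel equation at critical mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the planar parabolic-elliptic Keller--Segel equation for data of mass $8\pi$ and finite second moment $\mu$. Buseghin and Collot recently proved that every such solution concentrates a stationary state at the scale $\sqrt{\mu/(8\pi\ln t)}$, with a remainder of size $t^{-1+\epsilon}$. We give a short proof of their theorem, and reduce the loss $t^\epsilon$ to a power of $\ln t$. The argument is built on the stress tensor of the Liouville equation, which turns the stability of the stationary states into a linear problem and provides two exact energy identities for the flow. The scale is found with one explicit test function. No modulation equation, spectral analysis, approximate solution or gluing is needed.
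\end{abstract}

\maketitle

\section{Introduction}

\subsection{The critical mass problem and the main theorem}

This article is about the Keller--Segel equation on the plane,
\begin{equation}\label{KS}
\partial_t u=\Delta u-\nabla\cdot(u\nabla\Phi_u),\qquad
\Phi_u=-\frac1{2\pi}\ln|\cdot|*u,\qquad u(0)=u_0\ge0,
\end{equation}
a model for chemotactic aggregation. The flow conserves the mass $\int u$, and so does the scaling $u\mapsto\lambda^{-2}u(t/\lambda^2,x/\lambda)$ that leaves the equation invariant. The free energy
\[
\cF[u]=\int u\ln u-\frac12\int u\Phi_u
\]
is a Lyapunov functional. Solutions spread out if their mass is less than $8\pi$, and blow up in finite time if it is greater \cite{BDP,W}. The value $8\pi$ is the mass of the stationary states
\[
U_{\lambda,\xi}(x)=\frac1{\lambda^2}U\Big(\frac{x-\xi}\lambda\Big),\qquad U(x)=\frac8{(1+|x|^2)^2}.
\]

Throughout, the initial datum satisfies
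\begin{equation}\label{data}
u_0\ge0,\qquad\int u_0=8\pi,\qquad\int|x|^2u_0<\infty,
\end{equation}
and we denote its center of mass and its second moment by
\[
x^*=\frac1{8\pi}\int xu_0,\qquad\mu=\int|x-x^*|^2u_0 .
\]
Both are conserved. Since $U$ has infinite second moment, the solution cannot settle on a fixed stationary state, as it does for the fat-tailed data of \cite{BCC}. Instead it converges to $8\pi\delta_{x^*}$ as $t\to\infty$ \cite{BCM}. Concentration at a logarithmic scale was predicted in \cite{CS}, and stable examples were constructed in \cite{GM} (radial case) and \cite{DdPDMW}. Buseghin and Collot \cite{BC} then showed that all solutions behave in this way. We prove their theorem in the following slightly stronger form.

\begin{theorem}[Universal asymptotics at critical mass]\label{th:main}
Assume \eqref{data}. Then the solution $u$ of \eqref{KS} is global, its second moment is constant, and there are $\lambda(t)>0$ and $x(t)\in\R^2$ such that
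\[
u(t)=U_{\lambda(t),x(t)}+\tu(t),\qquad
\lambda(t)=\sqrt{\frac\mu{8\pi}}\,\frac{1+o_{t\to\infty}(1)}{\sqrt{\ln t}},
\]
and, for all $t\ge1$,
\begin{equation}\label{rates}
\|\tu(t)\|_{L^1}+\lambda(t)^2\|\tu(t)\|_{L^\infty}\le C\frac{\ln^N(1+t)}{t},\qquad
|x(t)-x^*|\le C\frac{\ln^N(1+t)}{\sqrt t}.
\end{equation}
Here $N$ is an absolute constant and $C$ depends on $u_0$.
\end{theorem}

\begin{remark}
The bounds \eqref{rates} imply the rates $t^{-1+\epsilon}$ and $t^{-1/2+\epsilon}$ of \cite[Theorem 1.1]{BC} for every $\epsilon>0$. We make no attempt to optimize $N$. As in \cite{BC}, the Cauchy theory, including global existence \cite{W}, is quoted from the literature; see Section \ref{sec:cauchy}. No part of the asymptotic analysis of \cite{BC} is used.
\end{remark}

\subsection{Strategy, earlier ideas, and organization of the article}

\subsubsection{The three steps of the proof}

Identify $\R^2$ with $\mathbb C$, write $\Phi=\Phi_u$, and set
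\begin{equation}\label{def:jpsiT}
j=\nabla u-u\nabla\Phi,\qquad\psi=e^{-\Phi/2},\qquad T=\partial^2\Phi-\tfrac12(\partial\Phi)^2 .
\end{equation}
Equation \eqref{KS} reads $\partial_tu=\nabla\cdot j$, and the free energy is dissipated at the rate $D=\int|j|^2/u$. The \emph{stress tensor} $T$ links $j$ to $\psi$ through two linear equations,
\begin{equation}\label{key}
\bar\partial T=-\tfrac18\bar j,\qquad\partial^2\psi=-\tfrac12T\psi .
\end{equation}
For $u=U_{\lambda,\xi}$ one has $j=0$, $T=0$ and $\psi=\lambda^2+|x-\xi|^2$.

\smallskip
\noindent\textbf{Step 1.} \emph{Soliton resolution at a fixed time.} If $j$ is small, then \eqref{key} shows that the trace-free Hessian of $\psi$ is small. So $\psi$ is close to a paraboloid, and $u=2\Delta\ln\psi$ is close to a stationary state. Up to logarithms this gives
\[
\|\tu\|_{L^1}+\cF[u]-\cF[U]\lesssim\sqrt D .
\]
This inequality of \L ojasiewicz type implies $\int_t^\infty D\lesssim1/t$, again up to logarithms. Hence $\tu$ has the expected size at most times.

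\smallskip
\noindent\textbf{Step 2.} \emph{Selection of the scale.} Testing the equation against $|x|^4/(|x|^2+R^2+4(t-s))$ shows that the zone $|x|\ge R$ carries a vanishing part of the second moment, for $R$ slightly smaller than $\sqrt t$. The stationary state must account for the rest, which forces $8\pi\lambda^2\ln t\to\mu$.

\smallskip
\noindent\textbf{Step 3.} \emph{From most times to all times.} The functionals $\cA=\int\psi^2|T|^2$ and $\cB=\int\psi^2|j|^2$ satisfy the exact identities
\[
\cA'=-\tfrac18\cB+\text{cubic terms},\qquad\cB'=-32\int\psi^2|\partial_tT|^2+\text{cubic terms}.
\]
They give $\cB\lesssim t^{-2}$ up to logarithms, and Step 1 then concludes.

\subsubsection{Relation to earlier work}

\smallskip\noindent\emph{(i) The proof of Buseghin and Collot.} The argument of \cite{BC} goes through soliton resolution by compactness, $\varepsilon$-regularity, modulation estimates, coercivity of the linearized operator for a matched scalar product, and inner-outer gluing. All of these are avoided here. Our parameters are chosen separately at each time and are never differentiated. We do keep three ideas that appear in \cite{BC}: the conserved second moment selects the scale (as argued formally in \cite{CS}); the far field is governed by $\Delta+4|x|^{-2}x\cdot\nabla$; and a time-integrated bound on a dissipation can be made pointwise by differentiating that dissipation \cite[Section 7.5]{BC}.

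\smallskip\noindent\emph{(ii) The stress tensor.} It is classical that $T$ is holomorphic for solutions of the Liouville equation; see for instance \cite{CW}. Classifying these solutions through the trace-free Hessian of $\psi$ is the method of Hang and Wang \cite{HW}, in the spirit of Obata \cite{Ob}. Step 1 is a quantitative form of that method. Near a stationary state, $\cA$ and $\cB$ formally reduce to multiples of the linearized free energy and of its dissipation, which were used in \cite{RS,BC}.

\smallskip\noindent\emph{(iii) Functional inequalities.} \L ojasiewicz inequalities were applied to chemotaxis on bounded domains in \cite{FLP}. Stability for the logarithmic Hardy--Littlewood--Sobolev inequality was applied to \eqref{KS} in \cite{CF,Ca}. It bounds $\|\tu\|_{L^1}^2$ by $\cF[u]-\cF[U]$, which here would only give the rate $t^{-1/2}$. We also use the arguments behind the inequalities of Nash \cite{Na} and Brezis--Gallou\"et \cite{BG}.

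\subsubsection{Organization}

Sections \ref{sec:notation} and \ref{sec:cauchy} contain the notation and the Cauchy theory. Steps 1, 2 and 3 are carried out in Sections \ref{sec:static}, \ref{sec:rough} and \ref{sec:refined}, and Theorem \ref{th:main} is proved in Subsection \ref{subsec:proof}. The appendix collects standard facts on the Cauchy transform and a Korn inequality.

\section{Notation}\label{sec:notation}

\subsection*{Complex notation}
Points and vectors of $\R^2$ are regarded as complex numbers, so that $a\cdot b=\re(a\bar b)$. We set $\partial=\frac12(\partial_{x_1}-i\partial_{x_2})$ and $\bar\partial=\frac12(\partial_{x_1}+i\partial_{x_2})$. Then $\Delta=4\partial\bar\partial$, and $\nabla g=2\bar\partial g$ for real $g$. The Cauchy transform and the Riesz potential are
\[
\cC g(x)=\int\frac{g(y)}{x-y}\,dy,\qquad\cI g(x)=\int\frac{|g(y)|}{|x-y|}\,dy .
\]
The four-dimensional space of real polynomials $a|x|^2+b\cdot x+c$ is denoted by $\cP$.

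\subsection*{Norms and cut-offs}
We write $\jx=\sqrt{1+|x|^2}$ and $\|g\|_p=\|g\|_{L^p(\R^2)}$. The ball of center $x_0$ and radius $r$ is $B_r(x_0)$, and $B_r=B_r(0)$. We fix a smooth, radially nonincreasing $\chi$ that equals $1$ on $B_1$ and $0$ outside $B_2$, and set $\chi_r=\chi(\cdot/r)$.

\subsection*{Inequalities}
The notation $a\lesssim b$, or $a=O(b)$ for $|a|\lesssim b$, stands for $a\le Cb$ with $C$ depending at most on $u_0$. We write $a\approx b$ if $a\lesssim b\lesssim a$. For quantities depending on time,
\[
a\lessapprox b\qquad\text{means}\qquad a\le C(\ln t)^Nb\quad\text{for all large }t,
\]
with $C$ as above and $N$ an absolute constant.

\section{The Cauchy problem}\label{sec:cauchy}

We take the following known facts as our starting point.

\begin{theorem}\label{th:cauchy}
Assume \eqref{data}.
\begin{itemize}
\item \emph{Global existence and smoothing} (\cite{W}; the standard smoothing argument is written out in \cite[Section 3]{BC2}). Equation \eqref{KS} has a unique mild solution $u\in C([0,\infty),L^1)$, and it has mass $8\pi$. For $t>0$ it is positive and classical, and $u\in C((0,\infty),W^{k,1}\cap W^{k,\infty})$ for every $k$.
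\item \emph{Free energy identity} (\cite[Theorem 1.4]{EM}). For $0<s<t$, the free energy is finite and $\cF[u(t)]+\int_s^tD=\cF[u(s)]$, where $D=\int|j|^2/u$.
\item \emph{Logarithmic Hardy--Littlewood--Sobolev inequality} (\cite{CL,Be}). One has $\cF[u(t)]\ge\cF[U]=\cF[U_{\lambda,\xi}]$.
\end{itemize}
\end{theorem}

Setting $E(t)=\cF[u(t)]-\cF[U]$, we thus have
\begin{equation}\label{energy}
\int_t^\infty D\le E(t)\le E(1)\qquad\text{for }t\ge1 .
\end{equation}
We shall also use the usual symmetrized weak formulation \cite{SS}:
\begin{equation}\label{weak}
\frac d{dt}\int\phi u=\int u\Delta\phi-\frac1{4\pi}\iint K_\phi(x,y)u(x)u(y)\,dx\,dy,\qquad
K_\phi=\frac{(\nabla\phi(x)-\nabla\phi(y))\cdot(x-y)}{|x-y|^2}.
\end{equation}
Its right-hand side is $O(\|\nabla^2\phi\|_\infty)$. The choice $\phi=|x|^2\chi_n$ with $n\to\infty$ shows that the second moment stays finite. By truncation, \eqref{weak} then holds for every smooth $\phi$ with bounded Hessian. Taking $\phi=x_1$, $x_2$ and $|x|^2$ shows that $x^*$ and $\mu$ are conserved. After a translation, \emph{we assume from now on that $x^*=0$}:
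\begin{equation}\label{moments}
\int u=8\pi,\qquad\int xu=0,\qquad\int|x|^2u=\mu .
\end{equation}
The next lemma is only needed to justify computations.

\begin{lemma}\label{lem:decay}
On any compact interval $J\subset(0,\infty)$, each space-time derivative of $u$ or $j$ is dominated by a function $G(x)$ with $\jx^2G\in L^1\cap L^\infty$.
\end{lemma}

\begin{proof}
View \eqref{KS} as the linear equation
\begin{equation}\label{linear}
\partial_tu=\Delta u+b\cdot\nabla u+cu,\qquad b=-\nabla\Phi,\quad c=u .
\end{equation}
On a slightly larger interval $J'$, the coefficients and all their derivatives are bounded. Interior parabolic estimates \cite{Li} then allow us to take for $G(x)$ a multiple of $\int_{J'}\int_{B_1(x)}u$, and we conclude by \eqref{moments}.
\end{proof}

\section{Soliton resolution at a fixed time}\label{sec:static}

In this section a time $t>0$ is fixed and omitted from the notation, and constants depend only on $\mu$. Our goal is the following proposition.

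\begin{proposition}[The flux controls the remainder]\label{pr:static}
There are $\lambda>0$ and $\xi\in\R^2$, with $\lambda\lesssim1$ and $|\xi|\lesssim1+\|u\|_\infty^{1/2}$, such that $\tu=u-U_{\lambda,\xi}$ and $\eta=\|\tu\|_1$ have the following properties.

\smallskip\noindent\emph{(i) Stability.} For every $R\ge2$,
\begin{equation}\label{stab}
\eta\lesssim R^{-2}+(\ln R)^2\int\min(\lambda+|x-\xi|,\lambda R)\,|j|\,dx .
\end{equation}

\noindent\emph{(ii) \L ojasiewicz inequality.} There is $D_0=D_0(\mu)\in(0,1)$ such that, if $D\le D_0$,
\begin{equation}\label{loj}
\eta\lesssim\sqrt D\,|\ln D|^4\qquad\text{and}\qquad E\lesssim\sqrt D\,|\ln D|^5 .
\end{equation}
\end{proposition}

Note that $\eta>0$, because $U$ has infinite second moment. Hence $D>0$ by \eqref{stab}.

\subsection{The stress tensor}

Let $\rho=u/8\pi$, which is a probability density. By \eqref{def:jpsiT},
\begin{equation}\label{psi}
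\ln\psi(x)=\int\ln|x-y|^2\rho(y)\,dy,\qquad u=2\Delta\ln\psi,\qquad\partial\Phi=-2\,\cC\rho .
\end{equation}

\begin{lemma}\label{lem:T}
The identities \eqref{key} hold, $\int j=0$, and
\begin{gather}
\jx\big(|T|+|\cC j|\big)\le C\,\cI(\langle\cdot\rangle j)\qquad\text{with an absolute constant }C,\label{Tbound}\\
\frac{\jx^2}{1+\|u\|_\infty}\lesssim\psi(x)\le|x|^2+\frac\mu{8\pi}.\label{psibound}
\end{gather}
Only \eqref{psibound} uses the values of the first and second moments in \eqref{moments}.
\end{lemma}

\begin{proof}
Since $\partial\bar\partial\Phi=-u/4$, we have $\bar\partial T=-\frac14(\partial u-u\partial\Phi)=-\frac18\bar j$. Differentiating $\psi=e^{-\Phi/2}$ twice gives the second identity in \eqref{key}. Next, $\int u\nabla\Phi=0$ by antisymmetry of the kernel, so $\int j=0$. As $T\in L^4$, Lemma \ref{lem:cauchy}(a) gives $T=-\frac1{8\pi}\cC\bar j$, together with $x\,\cC\bar j=\cC(x\bar j)$ and $x\,\cC j=\cC(xj)$. This proves \eqref{Tbound}.

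The upper bound in \eqref{psibound} is Jensen's inequality. For the lower bound, take the logarithm of $\jx/|x-y|\le\jy(1+|x-y|^{-1})$, integrate against $\rho$, and apply Jensen's inequality to each of the two terms. With Lemma \ref{lem:cauchy}(b), this gives
\[
\jx\psi(x)^{-1/2}\le\Big(\int\jy\rho\Big)\big(1+\cI\rho(x)\big)\lesssim1+\|u\|_\infty^{1/2}.\qedhere
\]
\end{proof}

\subsection{Distance to the stationary states}

\begin{proof}[Proof of Proposition \ref{pr:static}(i)]
\textbf{Step 1.} \emph{Choice of the parameters.} By \eqref{psibound}, $\psi$ attains its minimum at a point $\xi_0$, with $\psi(\xi_0)\le\mu/8\pi$ and $|\xi_0|\lesssim1+\|u\|_\infty^{1/2}$. Choose $\lambda_0>0$ such that the maximum of $\psi$ on $\overline{B_{\lambda_0}(\xi_0)}$ is $2\psi(\xi_0)$. For every $y$, the mean of $\ln|x-y|$ over the circle $|x-\xi_0|=\lambda_0$ is at least $\ln\lambda_0$. Hence $\lambda_0^2\le2\psi(\xi_0)\lesssim1$ by \eqref{psi}. We let $(\lambda,\xi)$ minimize $\|u-U_{\lambda,\xi}\|_1$ over the compact set
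\[
\lambda_0/2\le\lambda\le2\lambda_0,\qquad|\xi-\xi_0|\le\lambda_0 .
\]

Inequality \eqref{stab} is invariant under translations and dilations, and the rest of the proof does not use the moments of $u$. So we may assume $\xi_0=0$ and $\lambda_0=1$. We also divide $\psi$ by $\psi(0)$, which affects neither \eqref{key} nor $u=2\Delta\ln\psi$. Then
\begin{equation}\label{normal}
\psi(0)=\min\psi=1,\qquad\max_{\overline{B_1}}\psi=2 .
\end{equation}
It is enough to treat the case where $R$ is a power of two. Set
\[
\delta=\int\min(\jx,R)|j|,\qquad\kappa=\delta\ln R .
\]
We must show that $\eta\lesssim R^{-2}+\kappa\ln R$. Since $\eta\le16\pi$, we may assume that $\kappa$ is smaller than any given absolute constant.

\smallskip\noindent
\textbf{Step 2.} \emph{Approximation of $\psi$ by a polynomial.} Let $M=\sup_{B_R}\jx^{-2}\psi$, and let $r$ range over the powers of two in $[1,R]$. We have $\big\||\cdot-y|^{-1}\big\|_{L^{3/2}(B_r)}\lesssim r^{4/3}/\max(r,|y|)$. So \eqref{key}, \eqref{Tbound} and Minkowski's inequality give
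\[
\|\partial^2\psi\|_{L^{3/2}(B_r)}\le M\|\jx^2T\|_{L^{3/2}(B_r)}
\lesssim Mr^{4/3}\int\frac{r\jy}{\max(r,|y|)}|j(y)|\,dy\lesssim Mr^{4/3}\delta .
\]
Introduce the norms $\|g\|_{(r)}=\|r^{-2}g(r\,\cdot)\|_{W^{2,3/2}(B_1)}$, which control $r^{-2}\sup_{B_r}|g|$. By the Korn inequality of Lemma \ref{lem:korn}, there are $P_r\in\cP$ with $\|\psi-P_r\|_{(r)}\lesssim M\delta$. It follows that $\|P_{2r}-P_r\|_{(r)}\lesssim M\delta$ for $r<R$. On $\cP$ one has
\[
\big\|a|x|^2+b\cdot x+c\big\|_{(r)}\approx|a|+|b|r^{-1}+|c|r^{-2},
\]
and the right-hand side is nonincreasing in $r$. Summing over the dyadic scales, we find that $P=P_1$ satisfies
\begin{equation}\label{approx}
\|\psi-P\|_{(r)}\lesssim M\kappa\quad\text{for }1\le r\le R,\qquad\text{and so}\qquad|\psi-P|\lesssim M\kappa\jx^2\quad\text{on }B_R .
\end{equation}
By \eqref{normal} and \eqref{approx} on $B_1$, the coefficients of $P$ are $O(1+M\kappa)$. Then \eqref{approx} on $B_R$ gives $M\lesssim1+M\kappa$. As $\kappa$ is small, $M\lesssim1$.

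\smallskip\noindent
\textbf{Step 3.} \emph{Return to $u$.} We now know that $P(0)$, $\min_{\overline{B_1}}P$ and $\max_{\overline{B_1}}P$ equal $1$, $1$ and $2$ up to $O(\kappa)$. The only element of $\cP$ for which these values are exact is $1+|x|^2$. Since $\cP$ is finite-dimensional, for $\kappa$ small we have
\[
P=a(\lambda_1^2+|x-\xi_1|^2)\qquad\text{with }a,\lambda_1\in[1/2,2]\text{ and }|\xi_1|\le1 .
\]
In particular $2\Delta\ln P=U_{\lambda_1,\xi_1}$ and $|\nabla^k(1/P)|\lesssim\jx^{-2-k}$ for $k\le2$. Setting $q=(\psi-P)/P$, we get
\[
u-U_{\lambda_1,\xi_1}=2\Delta\ln(1+q).
\]
Let $A_1=B_1$, and $A_r=B_r\setminus\overline{B_{r/2}}$ for $r\ge2$. By \eqref{approx}, the function $q(r\,\cdot)$ is $O(\kappa)$ in $W^{2,3/2}(r^{-1}A_r)$. This space embeds in $L^\infty\cap H^1$. Hence $|q|\le1/2$ on $B_R$ and
\[
\int_{A_r}|u-U_{\lambda_1,\xi_1}|\lesssim\int_{A_r}\big(|\nabla^2q|+|\nabla q|^2\big)\lesssim\kappa ,
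\]
the middle integral being invariant under dilations. We sum over $r$ and use that $u$ and $U_{\lambda_1,\xi_1}$ have the same mass:
\[
\eta\le\|u-U_{\lambda_1,\xi_1}\|_1=2\int(U_{\lambda_1,\xi_1}-u)_+
\lesssim\kappa\ln R+\int_{|x|>R}U_{\lambda_1,\xi_1}\lesssim\kappa\ln R+R^{-2}.\qedhere
\]
\end{proof}

\subsection{The \L ojasiewicz inequality}

We abbreviate $V=U_{\lambda,\xi}$. An explicit integration gives, for every $r>0$,
\begin{equation}\label{localmoment}
\int_{B_r(\xi)}|x-\xi|^2u=8\pi\lambda^2\ln\Big(1+\frac{r^2}{\lambda^2}\Big)+O(\lambda^2+r^2\eta),
\end{equation}
and $\nabla V=V\nabla\Phi_V$ gives
\begin{equation}\label{gradu}
\nabla\tu=j+u\nabla\Phi_{\tu}+\tu\nabla\Phi_V .
\end{equation}

\begin{lemma}[Consequences of closeness in $L^1$]\label{lem:close}
If $\eta$ is small enough, then
\[
|\xi|\lesssim\sqrt\eta,\qquad\lambda+\int|x|u\lesssim|\ln\eta|^{-1/2},\qquad
\|\tu\|_2+\|\nabla\tu\|_1\lesssim\|j\|_1+\frac\eta\lambda .
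\]
\end{lemma}

\begin{proof}
Let $\mu_\xi=\int|x-\xi|^2u=\mu+8\pi|\xi|^2$. Split the integral $\int(x-\xi)u=-8\pi\xi$ at $|x-\xi|=r$. The contribution of $V$ to the inner part vanishes by symmetry, so $8\pi|\xi|\le r\eta+\mu_\xi/r$. Optimizing in $r$ yields $|\xi|^2\lesssim\eta(\mu+|\xi|^2)$. Hence $|\xi|\lesssim\sqrt\eta$ and $\mu_\xi\lesssim1$.

Now take $r=\eta^{-1/2}$. Since $\lambda\lesssim1$, \eqref{localmoment} gives $\lambda^2|\ln\eta|\lesssim1$. The same splitting gives
\[
\int|x-\xi|u\le\int|x-\xi|V+r\eta+\frac{\mu_\xi}r\lesssim\lambda+\sqrt\eta ,
\]
and the second estimate follows.

For the third we use \eqref{gradu}, the bound $\cI V\lesssim1/\lambda$, and $\int|\tu|\,\cI\tu\lesssim\|\tu\|_{4/3}^2\le\eta\|\tu\|_2$. With the Sobolev inequality they give
\[
\|\tu\|_2\lesssim\|\nabla\tu\|_1\lesssim\|j\|_1+\eta\|\tu\|_2+\eta/\lambda ,
\]
and the middle term on the right can be absorbed.
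\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:static}(ii)]
Set $d=\lambda\sqrt D$. Since $d\lesssim\sqrt D$, this number is small, and it suffices to prove that $\eta\lesssim d|\ln d|^4$ and $E\lesssim d|\ln d|^5$.

\smallskip\noindent
\textbf{Step 1.} \emph{The remainder.} Writing $u=V+\tu$, we see that
\[
\int\min(\lambda+|x-\xi|,\lambda R)^2u\lesssim\lambda^2(\ln R+R^2\eta).
\]
By the Cauchy--Schwarz inequality, \eqref{stab} with $R=d^{-1/2}$ therefore gives
\[
\eta\lesssim d+|\ln d|^2\big(d|\ln d|^{1/2}+\sqrt{d\eta}\big).
\]
Hence $\eta\lesssim d|\ln d|^4$. In particular Lemma \ref{lem:close} applies. As $\|j\|_1\le\sqrt{8\pi D}$, it gives $\lambda\|\tu\|_2\lesssim d+\eta$.

\smallskip\noindent
\textbf{Step 2.} \emph{The free energy.} The function $\Phi_V-\ln V$ is constant and $\int\tu=0$. Therefore
\[
E=\cF[u]-\cF[V]=\int u\ln\frac uV-\frac12\int|\nabla\Phi_{\tu}|^2\le\int_{\{\tu>0\}}u\ln\frac uV .
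\]
Where $\tu>0$, we use $1+\tu/V\le(1+\lambda^2\tu)(1+\lambda^{-2}V^{-1})$ to get
\[
u\ln\frac uV\le\tu+\tu\ln\Big(1+\frac\tu V\Big)\le\tu+\lambda^2\tu^2+4\tu\ln\Big(2+\frac{|x-\xi|}\lambda\Big).
\]
We have $\int\tu_+=\eta/2$ and $\int|x-\xi|\tu_+\le\int|x-\xi|u\lesssim1$. Jensen's inequality for the last term then yields
\[
E\lesssim\eta+\lambda^2\|\tu\|_2^2+\eta\ln\Big(2+\frac1{\lambda\eta}\Big).
\]
The last term increases with $\eta$, and $1/\lambda\le1/d$ because $D\le1$. By Step 1 we conclude that $E\lesssim d|\ln d|^5$.
\end{proof}

\section{Rough convergence and selection of the scale}\label{sec:rough}

From now on $\lambda(t)$, $\xi(t)$, $\tu(t)$ and $\eta(t)$ are given at each time by Proposition \ref{pr:static}. This section proves the following estimates.

\begin{proposition}\label{pr:rough}
\leavevmode

\noindent\emph{(i) Decay of the dissipation.} One has $\int_t^\infty D\lessapprox1/t$.

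\smallskip\noindent\emph{(ii) Value of the scale.} Fix $K>0$. Then $8\pi\lambda(t)^2\ln t\to\mu$ as $t\to\infty$ along the set of times at which $\eta(t)\le(\ln t)^K/t$.

\smallskip\noindent\emph{(iii) Uniform bounds.} One has $\|u\|_\infty+\|\nabla u\|_\infty+\|j\|_\infty\lessapprox1$.
\end{proposition}

\subsection{Decay of the dissipation}

The following observation will be used twice.

\begin{lemma}\label{lem:ode}
Let $g\ge0$ be integrable near infinity, and let $Y(t)=\int_t^\infty g$. If $Y\lessapprox\sqrt g+1/t$, then $Y\lessapprox1/t$.
\end{lemma}

\begin{proof}
For $t$ large we have $Y\le L(\sqrt g+1/t)$ on $[t/2,t]$, where $L=C(\ln t)^N$. Suppose that $Y(t)\ge2L/t$. As $Y$ is nonincreasing, $Y\le2L\sqrt g$ on $[t/2,t]$, that is, $(1/Y)'\ge1/(4L^2)$. Integrating gives $Y(t)\le8L^2/t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:rough}(i)]
We have $E\lessapprox\sqrt D+1/t$. Indeed, if $D\ge D_0$ this follows from \eqref{energy}. If $D\le D_0$ it follows from \eqref{loj}, by distinguishing the cases $D\ge t^{-2}$ and $D\le t^{-2}$. We conclude by \eqref{energy} and Lemma \ref{lem:ode}.
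\end{proof}

\subsection{The second moment in the outer zone}

\begin{lemma}\label{lem:tail}
Let $m(s)=\int|x|u(s)$. For all $t>1$ and $R>0$,
\begin{equation}\label{tail}
\int\frac{|x|^4}{|x|^2+R^2}\,u(t)\le\int\frac{|x|^4}{|x|^2+4(t-1)}\,u(1)+\frac1\pi\int_1^t\frac{m(s)^2}{R^2+4(t-s)}\,ds .
\end{equation}
\end{lemma}

\begin{proof}
For $s\in[1,t]$ set $a=R^2+4(t-s)$ and $\phi(s,x)=|x|^4/(|x|^2+a)$. This function has bounded Hessian, and
\[
\nabla\phi=2g(x)x,\qquad g(x)=1-\frac{a^2}{(|x|^2+a)^2}\le\frac{2|x|^2}a .
\]
A direct computation gives
\begin{equation}\label{super}
\partial_s\phi+\Delta\phi-8g=-\frac{8a|x|^4}{(|x|^2+a)^3}\le0 .
\end{equation}
Since $g$ increases with $|x|$ and $|x-y|\le|x|+|y|$, the kernel in \eqref{weak} satisfies
\begin{align*}
K_\phi(x,y)&=g(x)+g(y)+\big(g(x)-g(y)\big)\frac{|x|^2-|y|^2}{|x-y|^2}
\ \ge\ g(x)+g(y)+\big(g(x)-g(y)\big)\frac{|x|-|y|}{|x|+|y|}\\
&=2g(x)+2g(y)-2\,\frac{g(x)|y|+g(y)|x|}{|x|+|y|}
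\ \ge\ 2g(x)+2g(y)-\frac{4|x||y|}a .
\end{align*}
Inserting this in \eqref{weak}, and using that the mass is $8\pi$, we obtain
\[
\frac d{ds}\int\phi u\le\int(\partial_s\phi+\Delta\phi-8g)u+\frac{m^2}{\pi a}\le\frac{m^2}{\pi a}
\]
by \eqref{super}. It remains to integrate over $[1,t]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:rough}(ii)]
Set $R^2=t/(\ln t)^{K+1}$.

\smallskip\noindent
\textbf{Step 1.} \emph{The outer zone.} We show that
\begin{equation}\label{outer}
\int_{|x|>R}|x|^2u(t)\to0\qquad\text{as }t\to\infty .
\end{equation}
This integral is at most twice the left-hand side of \eqref{tail}. The first term on the right of \eqref{tail} tends to $0$ by dominated convergence. For the second, consider first the times $s\in[1,t]$ at which $D(s)\le t^{-1/2}$. There, \eqref{loj} gives $\eta(s)\lesssim t^{-1/5}$, so that $m(s)^2\lesssim1/\ln t$ by Lemma \ref{lem:close}. The other times form a set of measure at most $E(1)\sqrt t$ by \eqref{energy}, and $m^2\le8\pi\mu$ always holds. Hence
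\[
\int_1^t\frac{m(s)^2\,ds}{R^2+4(t-s)}\lesssim\frac{\ln(1+4t/R^2)}{\ln t}+\frac{\sqrt t}{R^2}\to0 .
\]

\noindent
\textbf{Step 2.} \emph{The inner zone.} Let $t\to\infty$ along the times in the statement. Then $R^2\eta\to0$, and $\lambda\to0$ and $\xi\to0$ by Lemma \ref{lem:close}. By \eqref{moments} and \eqref{outer}, $\int_{B_{2R}(\xi)}|x-\xi|^2u\to\mu$. By \eqref{localmoment}, and since $\lambda^2\ln\lambda\to0$, the same integral equals $8\pi\lambda^2\ln(R^2)+o(1)$. Finally $\ln(R^2)=(1+o(1))\ln t$.
\end{proof}

\subsection{Uniform bounds}

\begin{proof}[Proof of Proposition \ref{pr:rough}(iii)]
\textbf{Step 1.} \emph{No concentration at the scale $r=1/\ln t$.} By (i), there is $K$ such that $\int_{t/2}^\infty D\le(\ln t)^K/t$ for large $t$. Let $\tau=t/(\ln t)^{K+3}$, and pick $s\in[t-\tau,t]$ with $D(s)\le(\ln t)^{2K+3}/t^2$. Then $\eta(s)\le(\ln s)^{K+6}/s$ by \eqref{loj}, so $\lambda(s)^{-2}\lesssim\ln t$ by (ii). We test $\partial_tu=\nabla\cdot j$ against $\chi_r(\cdot-x_0)$ on $[s,t]$, and use $\|j\|_1\lesssim\sqrt D$. Uniformly in $x_0$,
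\[
\int_{B_r(x_0)}u(t)\le\int_{B_{2r}(x_0)}u(s)+\frac Cr\int_s^t\sqrt D
\lesssim\frac{r^2}{\lambda(s)^2}+\eta(s)+\frac1r\Big(\frac{\tau(\ln t)^K}t\Big)^{1/2}\to0 .
\]
By Lemma \ref{lem:cauchy}(b) this implies, as $t\to\infty$,
\begin{equation}\label{field}
\|\nabla\Phi(t)\|_\infty\le o(1)\|u(t)\|_\infty^{1/2}+C\ln t .
\end{equation}

\noindent
\textbf{Step 2.} \emph{Smoothing.} Consider a large time $t$ such that $M=\|u(t)\|_\infty$ is the maximum of $\|u\|_\infty$ over $[1,t]$, and assume $M\ge4$. We apply Duhamel's formula on $[t-4/M,t]$, with $\|e^{\sigma\Delta}u\|_\infty\le2/\sigma$ and \eqref{field}:
\[
M\le\frac M2+C\int_0^{4/M}\frac{M\big(o(1)\sqrt M+\ln t\big)}{\sqrt\sigma}\,d\sigma\le\frac M2+o(1)M+C\sqrt M\ln t .
\]
So $M\lesssim(\ln t)^2$ at such times. As $(\ln t)^2$ is increasing, $\|u(t)\|_\infty\lesssim(\ln t)^2$ for all large $t$, and then $\|\nabla\Phi\|_\infty\lesssim\ln t$. After a parabolic rescaling by the factor $1/\ln t$, equation \eqref{linear} has uniformly bounded coefficients. The interior gradient estimate \cite{Li} gives $\|\nabla u\|_\infty\lesssim(\ln t)^3$, and the bound on $j$ follows.
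\end{proof}

\section{Refined convergence}\label{sec:refined}

By Proposition \ref{pr:rough}(iii) and \eqref{psibound}, we now have $\jx^2\lessapprox\psi\lesssim\jx^2$. We introduce
\[
\cA=\int\psi^2|T|^2,\qquad\cB=\int\psi^2|j|^2 ,
\]
so that $\sqrt\cB$ and $\|\jx^2j\|_2$ are comparable up to logarithms. Theorem \ref{th:main} will follow quickly from the next result.

\begin{proposition}[Decay of the flux]\label{pr:flux}
One has $\|\jx^2j\|_2\lessapprox1/t$.
\end{proposition}

\subsection{Two energy identities}

We first check that $\cA$ is finite, and bound it by a Nash-type inequality.

\begin{lemma}\label{lem:nash}
The map $t\mapsto\jx^2T$ belongs to $C^1((0,\infty),L^2)$, and $\cA\lessapprox\sqrt\cB$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{Tformula}
x^{2k}T=-2\,\partial\cC(x^{2k}\rho)-2\big(\cC(x^k\rho)\big)^2\qquad\text{for }k=0,1 .
\end{equation}
For $k=0$ this is \eqref{psi}. The case $k=1$ follows by inserting $\cC(x\rho)=x\,\cC\rho-1$ and $\cC(x^2\rho)=x^2\cC\rho-x$. The first claim is then a consequence of Lemmas \ref{lem:decay} and \ref{lem:cauchy}(a).

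Let $S=x^{2k}T$. By \eqref{Tformula}, \eqref{moments} and Lemma \ref{lem:cauchy}(a),(d), its Fourier transform satisfies $\|\hat S\|_\infty\lesssim1$. Splitting frequencies at a radius $r$ gives $\|S\|_2^2\lesssim r^2+r^{-2}\|\bar\partial S\|_2^2$, and hence $\|S\|_2^2\lesssim\|\bar\partial S\|_2$. Since $\bar\partial S=-\frac18x^{2k}\bar j$, we conclude that $\cA\lesssim\|\jx^2j\|_2\lessapprox\sqrt\cB$.
\end{proof}

Below, a subscript $t$ denotes the time derivative. We set
\begin{equation}\label{f}
f=\Phi_t=\Phi_{\nabla\cdot j}=-\frac1{2\pi}\re\cC j .
\end{equation}

\begin{lemma}[Energy identities]\label{lem:identities}
For $t>0$,
\begin{align}
\cA'&=-\frac18\cB-\int f\psi^2|T|^2,\label{A}\\
\cB'&=-32\int\psi^2|T_t|^2+\int f\psi^2\,j\cdot(j+2\nabla f).\label{B}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{Algebraic identities.} Let $h=\psi^2u$. From $\psi^2=e^{-\Phi}$ we get $(\psi^2)_t=-f\psi^2$ and
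\[
\nabla h=\psi^2j,\qquad\nabla h_t=\psi^2(j_t-fj),\qquad\psi^2T_t=\partial(\psi^2\partial f),\qquad\nabla\cdot(\nabla f+j)=0 .
\]
The last of these gives
\begin{equation}\label{ibp1}
\int\nabla h\cdot(\nabla f+j)=\int\nabla h_t\cdot(\nabla f+j)=0 .
\end{equation}
For $S=T$ or $S=T_t$, the third gives
\begin{equation}\label{ibp2}
\re\int\psi^2T_t\bar S=-\re\int\psi^2\,\partial f\;\overline{\bar\partial S}.
\end{equation}

To justify these integrations by parts, note that $\partial f=-\frac1{4\pi}\cC u_t$ and $\int u_t=\int xu_t=0$. Thus $x^2\cC u_t=\cC(x^2u_t)$, and Lemma \ref{lem:decay} shows that $|\nabla f|+|j|\le C(t)\jx^{-2}$ and that $f$ is bounded. With Lemmas \ref{lem:decay} and \ref{lem:nash}, all the integrals converge absolutely. If a cut-off $\chi_n$ is inserted, the terms containing $\nabla\chi_n$ are at most $C(t)n^{-1}\int\jx^2(u+|u_t|)$ in \eqref{ibp1}, and at most $C(t)\|\jx^2S\|_{L^2(|x|>n)}$ in \eqref{ibp2}. Both tend to $0$ as $n\to\infty$.

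\smallskip\noindent
\textbf{Step 2.} \emph{Conclusion.} Recall that $\bar\partial T=-\frac18\bar j$ and $\partial f=\frac12\overline{\nabla f}$. So \eqref{ibp2} and \eqref{ibp1} yield
\begin{align*}
16\re\int\psi^2T_t\bar T&=\int\nabla f\cdot\psi^2j=-\int j\cdot\nabla h=-\cB,\\
16\int\psi^2|T_t|^2&=\int\nabla f\cdot\psi^2j_t=-\int j\cdot\nabla h_t+\int f\psi^2\,j\cdot\nabla f .
\end{align*}
The first line proves \eqref{A}. The second proves \eqref{B}, because
\[
\cB'=2\int\psi^2j\cdot j_t-\int f\psi^2|j|^2=2\int j\cdot\nabla h_t+\int f\psi^2|j|^2 .\qedhere
\]
\end{proof}

\subsection{Decay of the flux}

The cubic terms in \eqref{A} and \eqref{B} are controlled by the following bounds.

\begin{lemma}\label{lem:f}
One has
\[
\|f\|_\infty\lessapprox\sqrt D+\frac1t,\qquad\|\jx f\|_\infty\lessapprox\sqrt\cB+\frac1t,\qquad\|\jx\nabla f\|_2\lessapprox\sqrt\cB .
\]
\end{lemma}

\begin{proof}
Proposition \ref{pr:rough}(iii) gives $\|j\|_1+\|j\|_2\lessapprox\sqrt D$ and $\|j\|_4\lessapprox1+\sqrt D$. The first bound then follows from \eqref{f} and Lemma \ref{lem:cauchy}(c).

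Let $g=\jx j$. By H\"older's inequality,
\[
\|g\|_{4/3}+\|g\|_2\lesssim\|\jx^2j\|_2\lessapprox\sqrt\cB,\qquad
\|g\|_4\le\|j\|_\infty^{1/2}\|\jx^2j\|_2^{1/2}\lessapprox1+\sqrt\cB .
\]
As $\jx|f|\lesssim\cI g$ by \eqref{Tbound}, Lemma \ref{lem:cauchy}(c) gives the second bound. For the third, we differentiate $x\,\cC j=\cC(xj)$ and use Lemma \ref{lem:cauchy}(a) and \eqref{Tbound}:
\[
\|\jx\nabla\cC j\|_2\lesssim\|g\|_2+\|\cC j\|_2\lesssim\|g\|_2+\|\jx^{-1}\|_4\|\cI g\|_4\lesssim\|g\|_2+\|g\|_{4/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:flux}]
\textbf{Step 1.} \emph{Decay on average.} By \eqref{A} and Lemmas \ref{lem:nash} and \ref{lem:f},
\[
\cA'+\frac18\cB\le\|f\|_\infty\cA\lessapprox\Big(\sqrt D+\frac1t\Big)\sqrt\cB .
\]
Young's inequality turns this into $\cA'+\frac1{16}\cB\lessapprox D+t^{-2}$. Summing Proposition \ref{pr:rough}(i) over dyadic intervals shows that $\int_t^\infty(\ln s)^N(D+s^{-2})\,ds\lessapprox1/t$. Since $\cA\ge0$, we deduce
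\[
\int_t^\infty\cB\lessapprox\cA(t)+\frac1t\lessapprox\sqrt{\cB(t)}+\frac1t .
\]
Lemma \ref{lem:ode} now gives $\int_t^\infty\cB\lessapprox1/t$.

\smallskip\noindent
\textbf{Step 2.} \emph{Decay at every time.} We drop the negative term in \eqref{B}, and use $\psi\lesssim\jx^2$ and Lemma \ref{lem:f}:
\[
\cB'\lesssim\|f\|_\infty\cB+\|\jx f\|_\infty\|\jx\nabla f\|_2\sqrt\cB\lessapprox\Big(\sqrt\cB+\frac1t\Big)\cB .
\]
Hence $\frac d{dt}\sqrt{\cB+t^{-2}}\lessapprox\cB$. By Step 1 there is $s\in[t/2,t]$ with $\cB(s)\lessapprox t^{-2}$. Integrating from $s$ to $t$ and using Step 1 again,
\[
\sqrt{\cB(t)}\lessapprox\frac1t+\int_s^t\cB\lessapprox\frac1t .\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Global existence and conservation of the second moment were recorded in Section \ref{sec:cauchy}. On a bounded interval $[1,t_0]$, the bounds \eqref{rates} hold with $\lambda(t)=1$ and $x(t)=x^*$. So we only consider large $t$, for which we keep $\lambda(t)$ and set $x(t)=\xi(t)$.

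\smallskip\noindent
\textbf{Step 1.} \emph{The $L^1$ bound and the parameters.} Propositions \ref{pr:static} and \ref{pr:rough}(iii) give $\lambda+|\xi|\lessapprox1$. We apply \eqref{stab} with $R=t$, and then Proposition \ref{pr:flux}:
\[
\eta\lessapprox t^{-2}+\int\min(\jx,t)|j|\lesssim t^{-2}+\sqrt{\ln t}\,\|\jx^2j\|_2\lessapprox\frac1t .
\]
Consequently Proposition \ref{pr:rough}(ii) applies to all large times, and $8\pi\lambda^2\ln t\to\mu$. Lemma \ref{lem:close} gives $|\xi|\lessapprox t^{-1/2}$.

\smallskip\noindent
\textbf{Step 2.} \emph{The $L^\infty$ bound.} We now know that $1/\lambda\lessapprox1$, and $\|j\|_1+\|j\|_2\lessapprox1/t$ by Proposition \ref{pr:flux}. Lemma \ref{lem:close} yields $\|\tu\|_2+\|\nabla\tu\|_1\lessapprox1/t$. Then, by \eqref{gradu},
\[
\|\nabla\tu\|_2\lesssim\|j\|_2+\|u\|_4\|\tu\|_{4/3}+\lambda^{-1}\|\tu\|_2\lessapprox\frac1t .
\]
Also $\|\nabla\tu\|_\infty\lessapprox1$ by Proposition \ref{pr:rough}(iii). Since $\tu=\frac1\pi\cC\bar\partial\tu$, Lemma \ref{lem:cauchy}(c) gives
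\[
\|\tu\|_\infty\lesssim t^{-1}\|\nabla\tu\|_4+\sqrt{\ln t}\,\|\nabla\tu\|_2+\|\nabla\tu\|_{4/3}\lessapprox\frac1t .
\]
As $\lambda\lesssim1$, this completes the proof of \eqref{rates}.
\end{proof}

\appendix
\section{The Cauchy transform and a Korn inequality}

The constants in this appendix are absolute.

\begin{lemma}\label{lem:cauchy}
Let $g\in L^{4/3}\cap L^4$. Each statement below holds whenever its right-hand side is defined.
\begin{itemize}
\item[(a)] One has $\bar\partial\cC g=\pi g$ and $|\widehat{\partial\cC g}|=\pi|\hat g|$, and
\[
\|\nabla\cC g\|_2\lesssim\|g\|_2,\qquad\|\cI g\|_4\lesssim\|g\|_{4/3},\qquad x\,\cC g=\cC(xg)+\int g .
\]
If $S\in L^4$ and $\bar\partial S=g$, then $S=\frac1\pi\cC g$.
\item[(b)] For $0<r\le\infty$, one has $\|\cI g\|_\infty\lesssim\|g\|_\infty^{1/2}\sup_x\|g\|_{L^1(B_r(x))}^{1/2}+r^{-1}\|g\|_1$.
\item[(c)] For $t\ge2$, one has $\|\cI g\|_\infty\lesssim t^{-1}\|g\|_4+\sqrt{\ln t}\,\|g\|_2+\|g\|_{4/3}$.
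\item[(d)] One has $\|\widehat{(\cC g)^2}\|_\infty\lesssim\|g\|_1^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $1/(\pi x)$ is the fundamental solution of $\bar\partial$, and the symbols of $\partial$ and $\bar\partial$ have the same modulus. This gives the first three claims. The fourth is the Hardy--Littlewood--Sobolev inequality, and the fifth follows from $\frac x{x-y}=\frac y{x-y}+1$. Finally $S-\frac1\pi\cC g$ is an entire function in $L^4$, hence zero.

(b) For any $\sigma>0$, the region $|x-y|<r$ contributes at most $2\pi\sigma\|g\|_\infty+\sigma^{-1}\|g\|_{L^1(B_r(x))}$ to $\cI g(x)$, and we optimize in $\sigma$. The rest contributes at most $r^{-1}\|g\|_1$.

(c) Apply H\"older's inequality on the three regions separated by $|x-y|=t^{-2}$ and $|x-y|=1$.

(d) The Fourier transform of $1/x$ has modulus $2\pi/|\zeta|$. For $y\ne y'$, the Fourier transform in $x$ of
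\[
\frac1{(x-y)(x-y')}=\frac1{y-y'}\Big(\frac1{x-y}-\frac1{x-y'}\Big)
\]
therefore has modulus $2\pi|e^{-iy\cdot\zeta}-e^{-iy'\cdot\zeta}|/(|\zeta||y-y'|)\le2\pi$. We integrate against $g(y)g(y')$; Fubini's theorem applies because $\cI g$ is bounded.
\end{proof}

\begin{lemma}[Korn inequality]\label{lem:korn}
For every real $g\in W^{2,3/2}(B_1)$ there is $P\in\cP$ such that
\[
\|g-P\|_{W^{2,3/2}(B_1)}\lesssim\|\partial^2g\|_{L^{3/2}(B_1)} .
\]
\end{lemma}

\begin{proof}
Ne\v cas' inequality \cite{Ne} states that $\|v-c\|_{L^p(B_1)}\le C_p\|\nabla v\|_{W^{-1,p}(B_1)}$ for $1<p<\infty$, where $c$ is the mean of $v$. We apply it to the real function $v=\Delta g$, which satisfies $\partial v=4\bar\partial(\partial^2g)$. This gives $\|\Delta g-c\|_{L^{3/2}(B_1)}\lesssim\|\partial^2g\|_{L^{3/2}(B_1)}$. The Hessian of $g-c|x|^2/4$ has trace $\Delta g-c$, and its trace-free part is determined by $4\partial^2g=g_{x_1x_1}-g_{x_2x_2}-2ig_{x_1x_2}$. So this Hessian obeys the same bound. Two applications of the Poincar\'e inequality provide the affine part of $P$.
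\end{proof}

\end{document}
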